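\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\go}{\omega}

\begin{document}

\title[Superdiffusivity in a correlated Poissonian potential]
{Superdiffusivity among Poissonian traps with heavy-tailed radii:\\
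A short proof of the lower bound on the volume exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Brownian motion conditioned to reach a remote hyperplane through a
Poisson field of soft traps whose radii have a power-law tail, and give a short
proof of Lacoin's lower bound on its volume exponent, for all values of the
parameters. After discarding the paths that move too fast, each wide trap costs
a deterministic amount to every path that stays in a tube. Together with
rotational invariance, this reduces the theorem to the fact that a Poisson law
of large mean has small atoms. No change of measure and no Dirichlet heat kernel
estimate is needed.

\medskip
\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte de la minoration, due \`a Lacoin, de l'exposant
de volume d'un mouvement brownien parmi des pi\`eges poissoniens de rayons \`a
queue lourde. Une fois \'ecart\'ees les trajectoires trop rapides, l'invariance
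par rotation ram\`ene le th\'eor\`eme au fait qu'une loi de Poisson de grande
moyenne n'a que de petits atomes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Brownian motion among traps of random size}

Throw balls of independent random radii at the points of a Poisson process in
$\R^d$, and let a ball of radius $r$ kill at rate $r^{-\gamma}$ a Brownian
particle that lies inside it. The particle is also killed at a constant
background rate, and we condition it to be alive when it reaches a hyperplane at
distance $L$. For traps of a fixed size this is a classical model, treated in
Sznitman's book \cite{S}. We are concerned with the version introduced by Lacoin
\cite{L1}, in which the radii have a power-law tail, so that the correlations of
the killing rate decay polynomially.

\subsection{Transversal fluctuations and the volume exponent}

Without traps, the conditioned particle strays a distance of order $\sqrt L$
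from the shortest route. With traps, a longer detour may be worth its price, and
the distance is expected to be of order $L^{\xi}$ for some number $\xi$, the
\emph{volume exponent}. Lacoin proved an explicit lower bound on this exponent,
which exceeds $1/2$ in every dimension if the correlations are strong enough.
The purpose of this paper is to prove that bound by a simpler argument.

\section{Model and results}

\subsection{Model}

Fix $d\ge2$ and $\alpha,\gamma,\lambda,\beta>0$. Let $\nu$ be the probability
measure on $[1,\infty)$ with $\nu([r,\infty))=r^{-\alpha}$, and let $\go$ be a
Poisson process on $\R^d\times[1,\infty)$ of intensity $\mathrm dy\,\nu(\mathrm dr)$,
with law $\bbP$. Its points are called traps. The potential and the killing rate
are
\[
V^\go(x):=\sum_{(y,r)\in\go}r^{-\gamma}\ind_{\{|x-y|\le r\}},
\qquad U(x):=\beta\,(\lambda+V^\go(x)).
\]
As in \cite{L1}, we assume throughout that $\alpha+\gamma>d$, which is the
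condition for $V^\go$ to be finite.

Under $\bP_x$, $(B_t)_{t\ge0}$ is a standard Brownian motion started at $x$,
with filtration $(\cF_t)$ and first coordinate $B^{(1)}$, and $\bP:=\bP_0$. Put
\[
T_a:=\inf\{t\ge0: B^{(1)}_t\ge a\},\qquad T:=T_L,\qquad
\cE_t:=\exp\Big(-\int_0^tU(B_s)\dd s\Big).
\]
Under $\bP$, $T$ is the hitting time of $\cH_L:=\{L\}\times\R^{d-1}$. The
partition function and the conditioned path measure are
\[
Z_L^\go:=\bE[\cE_T],\qquad \mu_L^\go(A):=\bE[\cE_T;A]/Z_L^\go .
\]
Finally, we introduce a tube, the event of staying in it, and the volume
exponent:
\begin{gather*}
\cC_L^\xi:=\R\times[-L^\xi/2,L^\xi/2]^{d-1},\qquad
\cA_L^\xi:=\{B_t\in\cC_L^\xi\text{ for all }t\le T\},\\
\xi_0:=\sup\Big\{\xi>0:\lim_{L\to\infty}\bbE\big[\mu_L^\go(\cA_L^\xi)\big]=0\Big\}.
\end{gather*}

\subsection{Review of known results}

The definition of the volume exponent varies a little among the works quoted
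here. In first-passage percolation, Licea, Newman and Piza \cite{LNP} obtained
the lower bounds $1/2$ for $d\ge2$ and $3/5$ for $d=2$ by comparing nearby
directions. W\"uthrich proved the same two bounds for Brownian motion in a
truncated Poissonian potential with traps of fixed size \cite{W1}, as well as
the upper bound $3/4$ \cite{W2}.

For the present model, Theorem~\ref{main} below is the main result of \cite{L1}.
Upper bounds were obtained in \cite{L2}, and they match the lower bound when
$\gamma=\alpha-d\le1/3$. The proof in \cite{L1}, the only one we know of, has
three parts. First, the tube is compared with rotated copies of itself. Then a
second environment with extra traps is built, and compared with the first
through a second moment computation for the Radon--Nikodym derivative. Last, the
effect of the extra traps is measured by means of upper and lower bounds, valid
up to the boundary, on the Dirichlet heat kernel of the section of the tube.

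\subsection{Main result}

Let
\[
\bar\xi:=\begin{cases}
\dfrac1{1+\alpha-d}&\text{if }\gamma\le\alpha-d,\\[3mm]
\dfrac3{3+2\gamma+\alpha-d}&\text{if }\gamma\ge\alpha-d.
\end{cases}
\]
Equivalently,
\begin{equation}\label{barxi}
1/\bar\xi=\max\big\{1+\alpha-d,\ (3+2\gamma+\alpha-d)/3\big\},
\end{equation}
and in particular $0<\bar\xi<1$.

\begin{theorem}[Lacoin \cite{L1}]\label{main}
For every $0<\xi<\bar\xi\vee(1/2)$,
\[
\lim_{L\to\infty}\bbE\big[\mu_L^\go(\cA_L^\xi)\big]=0 .
\]
Consequently $\xi_0\ge\bar\xi\vee(1/2)$.
\end{theorem}

\begin{rem}
Our proof does without the second and third parts of the original one. We bound
the speed of the path under $\mu_L^\go$ itself, \emph{before} confining it to
the tube. There is then no boundary to control, and the classical independence
of the exit time and the exit point of a ball replaces the heat kernel
estimates. The speed limit is next made part of the event under study. The cost
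of a trap thus becomes a pathwise inequality, true in every environment, and
conditioning on everything but the number of traps replaces the change of
measure. The same estimates give the bound $1/2$, whereas the argument written
in \cite{L1} treats $\xi<\bar\xi$.
\end{rem}

\begin{rem}
From \cite{L1} we keep the rotated tubes (an idea that goes back to \cite{LNP}),
the choice of traps as wide as the tube, the observation that they cannot be
crossed quickly, and Lemma~\ref{supV}. The proof of \eqref{share} is an averaged
form of a pigeonhole argument which \cite{L1} attributes to Petermann \cite{P}.
Deducing anti-concentration from monotonicity in a count is in the spirit of
Erd\H os' solution of the Littlewood--Offord problem \cite{Er}. This idea was
used in first-passage percolation by Damron, Hanson, Houdr\'e and Xu
\cite{DHHX}; see also \cite{El} for a related small ball estimate. No result of
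these papers is assumed below.
\end{rem}

\subsection{Further questions}

Our argument uses that the target is a hyperplane, which a slightly rotated tube
almost reaches. When the target is a unit ball, a weaker bound is given in the
appendix of \cite{L1}. We do not address the question, raised there, of whether
the full bound holds in that setting.

\section{Proof of Theorem \ref{main}}

\subsection{Notation and sketch of proof}

Fix $\xi\in(0,1)$ and write $\mu,Z,\cC,\cA$ for
$\mu_L^\go,Z_L^\go,\cC_L^\xi,\cA_L^\xi$. All statements are for $L$ larger than
a deterministic threshold, and the constants $c,C>0$ depend neither on $L$ nor
on $\go$. Set
\[
\ell:=\sqrt d\,L^\xi,\qquad N:=\lceil\log L\rceil,\qquad \theta:=30\,\ell/L .
\]
The section of $\cC$ has diameter at most $\ell$, and $N\theta\to0$. We write
$B(x,r)$ for the closed ball and $e_1:=(1,0,\dots,0)$. By Lemma~\ref{supV}, the
event
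\[
G:=\{U\le N\text{ on }B(0,2L)\}
\]
has probability tending to one.

Let $\cD$ be the set of paths of $\cA$ that obey the following speed limit:
\begin{equation}\label{limit}
|B_t-B_{T_j}|<\ell\quad\text{for all integers $j\in[1,L-\ell]$ and all }
t\in[T_j,T_j+\ell/N].
\end{equation}
For such $j$, the first time after $T_j$ at which $|B_t-B_{T_j}|=\ell$ is at
most $T$. Hence $\cD\in\cF_T$, and on $\cD$ the time intervals in \eqref{limit}
are contained in $[0,T]$.

Let $R$ be the rotation by the angle $\theta$ in the first two coordinates. For
$i\in\mathbb Z$, let $S_i$ be the hitting time of $R^i\cH_L$, let
$\cD_i:=\{R^{-i}B\in\cD\}\in\cF_{S_i}$, and define
\[
W_i:=\bE[\cE_{S_i};\cD_i],\qquad X:=\frac{W_0}{\sum_{1\le|i|\le N}W_i}.
\]
The $W_i$ are a.s.\ positive, because $U$ is locally bounded and $\cD$ contains
all paths that stay within $1/4$ of $t\mapsto te_1$ up to time $L+1$.

The proof is a study of the ratio $X$. In Section~\ref{s:speed} we show that
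$\cA$ may be replaced by $\cD$. In Section~\ref{s:rot} we show that
$\mu(\cD)\le e^KX$, where $K$ is roughly $1+L^{2\xi-1}$, and that $X$ is small
by symmetry. This settles the case $\xi<1/2$. In Section~\ref{s:trap} we show
that the law of $\log X$ is widely spread, so that $X$, being small, is likely
to be much smaller than $e^{-K}$.

\subsection{Using the symmetry of a ball: the speed limit}\label{s:speed}

\begin{proposition}\label{speed}
On $G$, we have $\mu(\cA\setminus\cD)\le Le^{-\ell}$.
\end{proposition}

We deduce this from a mean value inequality, which will serve again in the next
section. Let $u(x):=\bE_x[\cE_T]$, so that $u\le1$, $u(0)=Z$, and $u(x)=1$ if
$x_1\ge L$. For every finite stopping time $S$,
\begin{equation}\label{markov}
\bE_x[\cE_T\,|\,\cF_S]\ge\cE_S\,u(B_S),\qquad\text{with equality on }\{S\le T\}.
\end{equation}
On $\{S\le T\}$ this is the strong Markov property, and on $\{S>T\}$ the left
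side is $\cE_T\ge\cE_S$.

Let $\tau_r:=\inf\{t:|B_t-B_0|=r\}$, and let $\bar u(x,r)$ be the average of $u$
over the sphere $\partial B(x,r)$. Rotations about $x$ preserve both $\bP_x$ and
$\tau_r$. Therefore, under $\bP_x$, \emph{the point $B_{\tau_r}$ is uniform on
the sphere and independent of $\tau_r$}. We also recall the one-dimensional
facts $\bE[e^{-sT_r}]=e^{-r\sqrt{2s}}$ and $\bP(T_r\le t)\le e^{-r^2/(2t)}$.
Under $\bP$ we have $\tau_r\le T_r$, and some coordinate of $B_{\tau_r}$ has
modulus at least $r/\sqrt d$, so
\begin{equation}\label{exit}
\bE[e^{-N\tau_r}]\ge e^{-r\sqrt{2N}},\qquad
\bP(\tau_r\le t)\le2d\,e^{-r^2/(2dt)}.
\end{equation}

\begin{lemma}\label{mean}
On $G$, if $B(x,r)\subset B(0,2L)$, then $u(x)\ge e^{-r\sqrt{2N}}\,\bar u(x,r)$.
\end{lemma}

\begin{proof}
By \eqref{markov} and independence,
$u(x)\ge\bE_x[e^{-N\tau_r}u(B_{\tau_r})]=\bE[e^{-N\tau_r}]\,\bar u(x,r)$. Now
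use \eqref{exit}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{speed}]
Let $j\in[1,L-\ell]$ be an integer and let $x\in\cC$ with $x_1=j$. Then
$B(x,\ell)\subset B(0,2L)$, and $\tau_\ell\le T$ under $\bP_x$. We apply
\eqref{markov} and independence, and then \eqref{exit} and Lemma~\ref{mean}:
\[
\bE_x[\cE_T;\tau_\ell\le\ell/N]
\le\bP(\tau_\ell\le\ell/N)\,\bar u(x,\ell)
\le2d\,e^{-\ell N/(2d)+\ell\sqrt{2N}}\,u(x)\le e^{-\ell}u(x).
\]
By the strong Markov property at $T_j$, the paths of $\cA$ that violate
\eqref{limit} at $j$ therefore have weight at most
$e^{-\ell}\,\bE[\cE_{T_j}u(B_{T_j})]=e^{-\ell}Z$. Sum over $j$.
\end{proof}

\subsection{Using rotations of the tube}\label{s:rot}

The only geometric input is that the tubes are well separated beyond half-way.
For $1\le|i|\le2N$ and $t\ge L/2$,
\begin{equation}\label{apart}
\operatorname{dist}(te_1,R^i\cC)\ge t\,|\sin(i\theta)|-\ell
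\ge L\theta/4-\ell>5\ell .
\end{equation}

\begin{proposition}\label{rot}
There is a constant $C$ such that, with $K:=C(1+N^{5/2}L^{2\xi-1})$,
\begin{equation}\label{compare}
\mu(\cD)\le e^KX\qquad\text{on }G.
\end{equation}
Moreover,
\begin{equation}\label{share}
\bbE[X\wedge1]\le2/N .
\end{equation}
\end{proposition}

\begin{proof}
The events $\cD_i$, $|i|\le N$, are disjoint. Indeed, on $\cD_i\cap\cD_k$ with,
say, $S_i\le S_k$, the point $R^{-i}B_{S_i}$ is within $\ell$ of $Le_1$ and
belongs to $R^{k-i}\cC$, so that $k=i$ by \eqref{apart}.

On $\cD_i$ with $|i|\le N$, the point $x=B_{S_i}$ lies in $R^i(\cC\cap\cH_L)$.
Hence $|x|\le L+\ell$ and
\[
x_1\ge L\cos(i\theta)-\ell\,|\sin(i\theta)|\ge L-\rho,
\qquad\text{where }\rho:=L(N\theta)^2=900\,d\,N^2L^{2\xi-1}.
\]
Thus $u=1$ on a fixed positive fraction of the sphere $\partial B(x,2\rho)$. As
$\rho=o(L)$, Lemma~\ref{mean} applies on $G$ and gives
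$u(x)\ge c\,e^{-2\rho\sqrt{2N}}\ge e^{-K}$. By \eqref{markov},
\[
Z\ge\sum_{|i|\le N}\bE[\cE_T;\cD_i]
\ge\sum_{|i|\le N}\bE[\cE_{S_i}u(B_{S_i});\cD_i]
\ge e^{-K}\sum_{|i|\le N}W_i .
\]
Since $\mu(\cD)=W_0/Z$, this proves \eqref{compare}.

By the rotational invariance of $\bP$ we have $W_i(\go)=W_0(R^{-i}\go)$, where
$R$ acts on the centers of the traps. By that of $\bbP$, the sequence
$(W_i)_{i\in\mathbb Z}$ is then stationary. Therefore
\[
N\,\bbE\Big[\frac X{1+X}\Big]
=\sum_{k=1}^N\bbE\bigg[\frac{W_k}{\sum_{|i-k|\le N}W_i}\bigg]
\le\sum_{k=1}^N\bbE\Big[\frac{W_k}{W_1+\dots+W_N}\Big]=1,
\]
and \eqref{share} follows from $X\wedge1\le2X/(1+X)$.
\end{proof}

\subsection{The effect of one trap}\label{s:trap}

Call a trap $(y,r)$ \emph{blocking} if
\[
y\in\cC,\qquad L/2\le y_1\le3L/4,\qquad 3\ell\le r\le4\ell .
\]
The number $M$ of blocking traps in $\go$ is a Poisson variable of mean
\begin{equation}\label{defm}
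m:=\tfrac14L^{1+(d-1)\xi}\,(3^{-\alpha}-4^{-\alpha})\,\ell^{-\alpha}
=c\,L^{1-(1+\alpha-d)\xi}.
\end{equation}
We shall see that each of them lowers $\log X$ by at least
\begin{equation}\label{defdelta}
\delta:=\beta\,(4\ell)^{-\gamma}\,\ell/N .
\end{equation}
Since $M$ is spread over about $\sqrt m$ values, $\log X$ is spread over a
length of order at least $\delta\sqrt m$. Here is the precise statement.

\begin{proposition}\label{spread}
For every $s\ge0$,
\[
\bbP[e^{-s}\le X\le1]\le\frac{1+s/\delta}{\sqrt m}.
\]
\end{proposition}

\begin{proof}
Let $(y,r)$ be a blocking trap and $j:=\lfloor y_1\rfloor$. On $\cD$ we have
$|B_{T_j}-y|\le\ell+1$, so $B(B_{T_j},\ell)\subset B(y,r)$. By \eqref{limit},
every path of $\cD$ spends a time at least $\ell/N$ in $B(y,r)$ before $T$.
Adding this trap to any environment thus multiplies $W_0$ by at most
$e^{-\delta}$. It does not change $W_i$ for $1\le|i|\le N$, because
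$B(y,r)\subset B(y_1e_1,5\ell)$ is disjoint from $R^i\cC$ by \eqref{apart}.

Now realize the blocking traps of $\go$ as the first $M$ terms of an infinite
i.i.d.\ sequence, where $M$, the sequence and the non-blocking traps are
independent. Condition on the sequence and on the non-blocking traps. Then
$X=f(M)$ for a deterministic function $f$, and we have just shown that
$f(n+1)\le e^{-\delta}f(n)$ for all $n\ge0$. Hence at most $1+s/\delta$ integers
$n$ satisfy $e^{-s}\le f(n)\le1$. By Lemma~\ref{atom}, $M$ takes each of these
values with probability at most $1/\sqrt m$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition~\ref{speed} and \eqref{compare},
\[
\bbE[\mu(\cA)]\le\bbP[G^c]+Le^{-\ell}+\bbE[(e^KX)\wedge1],
\]
and the first two terms tend to zero. If $\xi<1/2$, then $K$ is bounded, and the
third term is at most $2e^K/N\to0$ by \eqref{share}.

Suppose now that $1/2\le\xi<\bar\xi$. Outside the event $\{e^{-2K}\le X\le1\}$
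we have $(e^KX)\wedge1\le\sqrt{X\wedge1}$. Jensen's inequality, \eqref{share}
and Proposition~\ref{spread} yield
\[
\bbE[(e^KX)\wedge1]\le\sqrt{\frac2N}+\frac1{\sqrt m}+\frac{2K}{\delta\sqrt m}.
\]
By \eqref{defm} and \eqref{defdelta},
\[
\frac1{\sqrt m}\le C\,L^{\frac{(1+\alpha-d)\xi-1}2},\qquad
\frac K{\delta\sqrt m}\le C\,N^{7/2}L^{\frac{(3+2\gamma+\alpha-d)\xi-3}2}.
\]
According to \eqref{barxi}, the condition $\xi<\bar\xi$ says exactly that both
exponents of $L$ are negative. \qed

\appendix

\section{Estimates}

\begin{lemma}\label{supV}
The function $U$ is a.s.\ locally bounded, and $\bbP[G^c]\le C/L$.
\end{lemma}

\begin{proof}
All radii are at least $1$, so on a unit ball $B(z,1)$ the potential is at most
$Y:=\sum_{(y,r)\in\go}r^{-\gamma}\ind_{\{|y-z|\le2r\}}$. Let $a:=(d+1)\beta$.
The exponential formula for Poisson processes gives
\[
\log\bbE[e^{aY}]=\int|B(0,2r)|\,\big(e^{ar^{-\gamma}}-1\big)\,\nu(\mathrm dr)
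\le C\int_1^\infty r^{d-\gamma-\alpha-1}\dd r<\infty .
\]
So $Y$ is a.s.\ finite, and
$\bbP[\beta(\lambda+Y)>N]\le Ce^{-(d+1)N}\le CL^{-d-1}$ by Markov's inequality.
Cover $B(0,2L)$ by $CL^d$ unit balls.
\end{proof}

\begin{lemma}\label{atom}
If $M$ is a Poisson variable of mean $m>0$, then $\bbP[M=n]\le1/\sqrt m$ for
all $n$.
\end{lemma}

\begin{proof}
By Fourier inversion and the inequality $1-\cos t\ge2t^2/\pi^2$ on $[-\pi,\pi]$,
\[
\bbP[M=n]\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-m(1-\cos t)}\dd t
\le\sqrt{\frac{\pi}{8m}}.\qedhere
\]
\end{proof}

\end{document}
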